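\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}^-}
\newcommand{\GCOM}{\mathcal{G}_{\mathrm{COM}}}
\newcommand{\AG}{\mathrm{AG}}

\begin{document}
\title{On the characterization of tope graphs\\ of complexes of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Knauer and Marc that
three properties of a partial cube are equivalent: being the tope graph of a
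complex of oriented matroids, having only gated antipodal subgraphs, and having
no partial cube minor in an explicit family $\Q$.

The key step shows that a face symmetric system of sign-vectors with strong
elimination for all non-opposite pairs is a complex of oriented matroids or is
closed under negation. With this, the covector axioms follow from gatedness by
induction on halfspaces. Zone graphs and expansions are not needed, and closure
under minors, the hardest part of the original proof, becomes a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Partial cubes} are the graphs that admit a distance preserving embedding
into a hypercube. A basic example is the graph of regions of a hyperplane
arrangement, in which the distance of two regions counts the hyperplanes between
them. Tope graphs of oriented matroids (OMs)~\cite{BLSWZ} and of lopsided systems
(LOPs)~\cite{Law} are further examples. Bandelt, Chepoi, and Knauer~\cite{BCK}
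placed all of these in the framework of complexes of oriented matroids (COMs).
They showed that the tope graph of a simple COM is a partial cube, and that it
determines the COM up to reorientation.

Knauer and Marc~\cite{KM} determined which partial cubes arise in this way, both
by a metric condition and by excluded minors. Their theorem extends the
descriptions of tope sets found by Lawrence~\cite{Law} for LOPs and by
da~Silva~\cite{daS} for OMs. It has become a standard tool, see for
instance~\cite{CCCJ,CGK,KM2}.

The proof in~\cite{KM}, which is the only one we are aware of, has two long
parts. One derives the COM axioms from the absence of the excluded minors. It
develops a theory of zone graphs and relies on convex traverses~\cite{Mar} and on
a characterization of COMs by their hyperplanes~\cite[Theorem~3]{BCK}. The other
shows, by analyzing sequences of expansions, that the metric condition passes to
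minors. In this paper we prove the full theorem without either part, starting
from the definitions.

\bigskip

\noindent\textbf{Content of the paper:}
Write $\GCOM$ for the class of tope graphs of COMs, and $\AG$ for the class of
\emph{antipodally gated} partial cubes, those in which every antipodal subgraph
is gated. Let $\F(\Q)$ consist of the partial cubes without a partial cube minor
(pc-minor) in $\Q$. A member of $\Q$ is a hypercube with one vertex $z$ and some
vertices at distance at most one from $-z$ removed. The precise definitions are
given in Sections~\ref{sec:pc}, \ref{sec:sign}, and~\ref{sec:minors}.

The main task is to show $\AG\subseteq\GCOM$. As in~\cite{KM}, the covectors will
be the sign-vectors of the antipodal subgraphs, and the axiom that needs work is
strong elimination. If two covectors are not opposite, their elimination can be
carried out inside a halfspace, where induction applies. For opposite covectors
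we prove a dichotomy (Proposition~\ref{prop:key}): if elimination fails for such
a pair and for no other kind of pair, then the whole system is closed under
negation. But then the graph is itself antipodal. Hence the zero vector is a
covector, and it provides the missing elimination.

Once $\AG=\GCOM$ is known, $\AG$ inherits closure under pc-minors from COMs. To
find the excluded pc-minors we take a minimal partial cube outside $\AG$ and look
at the vertex $z$ of the hypercube where a gate is missing. All neighbors of $z$
turn out to be present, and this forces every other missing vertex to be equal or
adjacent to $-z$.

\begin{thm}[Knauer and Marc~\cite{KM}]\label{thm:main}
Each of the following properties of a finite graph $G$ implies the other two:
\begin{itemize}
 \item[(i)] $G\in\GCOM$: some COM has $G$ as its tope graph,
 \item[(ii)] $G\in\AG$: $G$ is a partial cube whose antipodal subgraphs are all
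 gated,
 \item[(iii)] $G\in\F(\Q)$: $G$ is a partial cube none of whose pc-minors belongs
 to $\Q$.
\end{itemize}
\end{thm}
\begin{proof}
Theorems~\ref{thm:COMtoAG} and~\ref{thm:AGtoCOM} give (i)$\Leftrightarrow$(ii).
Corollary~\ref{cor:closed} and Lemma~\ref{lem:Q} give (ii)$\Rightarrow$(iii), and
Theorem~\ref{thm:minors} gives the converse.
\end{proof}

The new ingredients are Proposition~\ref{prop:key}, its use in
Theorem~\ref{thm:AGtoCOM}, and the direct proof of Theorem~\ref{thm:minors}. The
translation between subgraphs and sign-vectors, the implication
(i)$\Rightarrow$(ii), and Lemma~\ref{lem:Q} were already short in~\cite{BCK,KM}.
We adapt those arguments and include them in full. Statements of~\cite{KM} are
numbered as in its arXiv version.

\bigskip

\noindent\textbf{Structure of the paper:}
Section~\ref{sec:pc} fixes the terminology for partial cubes.
Section~\ref{sec:sign} does the same for sign-vectors and proves the dichotomy.
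The two settings meet in Section~\ref{sec:together}, where we obtain
$\AG=\GCOM$. Section~\ref{sec:minors} determines the excluded pc-minors, and
Section~\ref{sec:further} specializes the result to OMs and LOPs.

\section{Pc-minors and metric subgraphs}\label{sec:pc}

This section recalls the graph theoretic notions in Theorem~\ref{thm:main}. We
work in coordinates throughout.

Let $\E$ be a finite, possibly empty set. The hypercube $Q_\E$ has vertex set
$\{+,-\}^\E$, and the distance $d(u,v)$ in it counts the coordinates where $u$
and $v$ differ. We write $v^e$ for the neighbor of $v$ in direction $e\in\E$, and
$[u,v]$ for the smallest subcube containing $u$ and $v$. Thus $w\in[u,v]$ exactly
if $d(u,w)+d(w,v)=d(u,v)$.

From now on $\T$ denotes a non-empty subset of $\{+,-\}^\E$ and $G(\T)$ the
subgraph of $Q_\E$ that it induces. Vertices of $Q_\E$ outside $\T$ are called
\emph{missing}. The set $\T$ is \emph{isometric} if the distance in $G(\T)$
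agrees with $d$. So, up to isomorphism, the partial cubes are the graphs $G(\T)$
with $\T$ isometric. By induction on $d(u,v)$, isometry is equivalent to
\begin{equation}\label{eq:iso}
 \T\cap[u,v]\neq\{u,v\}\qquad\text{for all } u,v\in\T \text{ with } d(u,v)\geq 2.
\end{equation}

\subsection{Restrictions and contractions}

Let $v\backslash e$ be the vector $v$ with coordinate $e$ left out. For $e\in\E$
and $s\in\{+,-\}$, the sets
\[
 \rho_{e^s}(\T)=\{v\backslash e\mid v\in\T,\ v_e=s\}
 \qquad\text{and}\qquad
 \pi_e(\T)=\{v\backslash e\mid v\in\T\}
\]
are a \emph{restriction} and a \emph{contraction} of $\T$. Only non-empty
restrictions are considered. Both operations preserve isometry: a shortest path
between vertices that agree at $e$ never changes this coordinate, and leaving out
a coordinate maps shortest paths onto shortest paths.

For isometric $\T$, the edges of $G(\T)$ in direction $e$ form a
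\emph{$\Theta$-class}. A restriction keeps one of its two sides, called
\emph{halfspaces}, and a contraction contracts its edges. If $e$ is constant on
$\T$, both operations leave the graph unchanged. The graphs that result from any
sequence of restrictions and contractions are the \emph{pc-minors} of $G(\T)$.
They do not depend on the embedding, because the halfspaces belonging to an edge
$uv$ consist of the vertices closer to $u$ and of those closer to $v$.

\subsection{Antipodal and gated subgraphs}

We identify induced subgraphs of a partial cube $G$ with their vertex sets. A
subgraph is \emph{convex} if it contains all shortest paths of $G$ between its
vertices, and $\conv(u,v)$ is the smallest convex subgraph containing $u$ and
$v$. A non-empty subgraph $H$ is \emph{antipodal} if each $u\in H$ has an
\emph{antipode} $u'\in H$, meaning that $\conv(u,u')=H$. A \emph{gate} of
$v\in G$ in $H$ is a vertex of $H$ that lies on a shortest path from $v$ to $u$
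for each $u\in H$. If all vertices of $G$ have a gate in $H$, then $H$ is
\emph{gated}.

\section{Systems of sign-vectors}\label{sec:sign}

In this section we recall the axioms of COMs, in the notation
of~\cite{BCK,BLSWZ}. We then prove the statement on which the paper rests
(Proposition~\ref{prop:key}).

A sign-vector $X\in\{+,-,0\}^\E$ has \emph{zero set} $X^0=\{e\mid X_e=0\}$ and
\emph{support} $\underline{X}=\E\setminus X^0$. Two sign-vectors have the
\emph{separator} $S(X,Y)=\{e\mid X_e=-Y_e\neq0\}$. Their \emph{composition}
$X\circ Y$ agrees with $X$ on $\underline{X}$ and with $Y$ on $X^0$. We write
$X\leq Y$ if $Y$ agrees with $X$ on $\underline{X}$, and call $X,Y$
\emph{opposite} if $Y=-X$. A \emph{system} is a non-empty set
$\cL\subseteq\{+,-,0\}^\E$. Its members are its \emph{covectors}, and those with
support $\E$ are its \emph{topes}.

\begin{defi}\label{def:COM}
A \emph{COM} is a system $\cL$ with face symmetry and strong elimination:
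\begin{itemize}
 \item[\textbf{(FS)}] If $X,Y\in\cL$, then $X\circ-Y\in\cL$.
 \item[\textbf{(SE)}] If $X,Y\in\cL$ and $e\in S(X,Y)$, then some $Z\in\cL$ has
 $Z_e=0$ and agrees with $X\circ Y$ outside $S(X,Y)$.
\end{itemize}
\end{defi}

Since $X\circ Y=X\circ-(X\circ-Y)$, a system with (FS) is closed under
composition. We say that the covector $Z$ in (SE) arises by \emph{eliminating $e$
between $X$ and $Y$}. It satisfies
\begin{equation}\label{eq:zero}
 Z^0\supseteq(X^0\cap Y^0)\cup\{e\}.
\end{equation}

A COM is \emph{simple} if, as $X$ ranges over $\cL$, each coordinate $X_e$ takes
all three values and each product $X_eX_f$ with $e\neq f$ takes both values $+$
and $-$. In this case the composition of all covectors is a tope, so the set $\T$
of topes is non-empty, and $G(\T)$ is called the \emph{tope graph}. The tope graph
of an arbitrary COM is by definition that of its simplification, which is a
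simple COM. Hence $\GCOM$ is the class of tope graphs of simple COMs.

If the zero vector is removed from an OM of positive rank, then (FS) survives and
(SE) fails only for opposite pairs. The next proposition says that the symmetry
of this example cannot be avoided.

\begin{prop}\label{prop:key}
Let $\cL$ be a system that satisfies \textup{(FS)}, and satisfies \textup{(SE)}
for all pairs that are not opposite. Then $\cL$ is a COM or $-\cL=\cL$.
\end{prop}

\begin{proof}
Assume that $\cL$ is not a COM. Call a covector $X$ \emph{reversible} if
$-X\in\cL$, and \emph{minimal} if it is minimal in $(\cL,\leq)$.

\begin{claim}\label{cl:one}
Some minimal covector is reversible.
\end{claim}
\begin{proof}
Axiom (SE) fails for some pair $X,-X\in\cL$ and some $e\in\underline{X}$. This
means that no covector vanishes on $X^0\cup\{e\}$. Suppose that $W<X$ is a
covector. It vanishes on $X^0$, so $W_e=X_e$. As $W$ and $-X$ are not opposite,
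we can eliminate $e$ between them. By~\eqref{eq:zero} the result vanishes on
$X^0\cup\{e\}$, a contradiction. So $X$ is minimal.
\end{proof}

\begin{claim}\label{cl:incomparable}
If $X$ is minimal and $W\in\cL$ satisfies $W^0\supseteq X^0$, then $W=\pm X$.
\end{claim}
\begin{proof}
Otherwise take a counterexample $W$ with $|S(X,W)|$ smallest. If $S(X,W)$ were
empty, we would have $W<X$. So we can eliminate some $e\in S(X,W)$ between $X$ and
$W$. The result $Z$ vanishes on $X^0\cup\{e\}$, so it is again a counterexample.
But $S(X,Z)\subseteq S(X,W)\setminus\{e\}$.
\end{proof}

\begin{claim}\label{cl:all}
Every minimal covector is reversible.
\end{claim}
\begin{proof}
Otherwise, by Claim~\ref{cl:one}, there are pairs $(X,Y)$ of minimal covectors
such that $X$ is reversible and $Y$ is not. Choose one for which
$A=X^0\cap Y^0$ is largest. Since $Y\neq\pm X$, Claim~\ref{cl:incomparable}
provides $e\in Y^0\setminus X^0$ and $f\in X^0\setminus Y^0$.

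By (FS), both $X\circ-Y$ and $(-X)\circ-Y$ are covectors. Their separator is
$\underline{X}$, and on $X^0$ both agree with $-Y$. In particular they have the
same non-zero sign at $f$, so they are not opposite. Eliminating $e$ between them
gives $Z\in\cL$ with
\[
 Z^0\supseteq A\cup\{e\}\qquad\text{and}\qquad Z_f=-Y_f\neq0 .
\]
Since $Y$ is not reversible, $Z\neq-Y$. So we can eliminate $f$ between $Y$ and
$Z$. By~\eqref{eq:zero} the result vanishes on $A\cup\{e,f\}$, and so does any
minimal covector $W$ below it. Thus
\[
 W^0\cap Y^0\supseteq A\cup\{e\}\qquad\text{and}\qquad
 X^0\cap W^0\supseteq A\cup\{f\}.
\]
If $W$ is reversible, then $(W,Y)$ contradicts the choice of $(X,Y)$. If it is
not, then $(X,W)$ does.
\end{proof}

Finally, any $Y\in\cL$ lies above a minimal covector $X$. By Claim~\ref{cl:all}
and (FS) we get $-Y=(-X)\circ-Y\in\cL$.
\end{proof}

Claim~\ref{cl:incomparable} is proved by the usual argument for the fact that
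minimal non-zero covectors of an OM have minimal support. The extremal choice in
Claim~\ref{cl:all} is in the spirit of elimination along modular pairs,
see~\cite{BLSWZ,Del}.

\section{Systems of sign-vectors and partial cubes}\label{sec:together}

We now express antipodality and gatedness by sign-vectors and deduce
$\AG=\GCOM$ (Theorems~\ref{thm:COMtoAG} and~\ref{thm:AGtoCOM}). The set $\T$ is
assumed to be isometric only where we say so.

For a sign-vector $X$ put $\T(X)=\{v\in\T\mid v\geq X\}$. The vertices of $Q_\E$
above $X$ form a subcube, and $v\mapsto X\circ-v$ sends each of them to the
opposite corner of this subcube. For vertices $u,v$ let $u\oplus v$ be zero on
$S(u,v)$ and equal to $u$ elsewhere. The subcube above $u\oplus v$ is $[u,v]$.

\begin{defi}\label{def:AG}
Let $\cL(\T)$ be the set of sign-vectors $X$ such that $\T(X)\neq\emptyset$ and
$X\circ-v\in\T$ for all $v\in\T(X)$. A \emph{bad pair} of $\T$ is a pair
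$(X,v)\in\cL(\T)\times\T$ with $X\circ v\notin\T$.
\end{defi}

The topes of $\cL(\T)$ are exactly the elements of $\T$. The next two lemmas are
essentially contained in~\cite[Lemmas~4.6 and~4.8]{KM}.

\begin{lem}\label{lem:dictionary}
Let $\T$ be isometric. Then $G(\T)\in\AG$ if and only if $\T$ has no bad pair.
\end{lem}
\begin{proof}
For $u,v\in\T$, the vertices on shortest paths from $u$ to $v$ in $G(\T)$ form
the set $\T\cap[u,v]=\T(u\oplus v)$. Hence all sets $\T(X)$ are convex, and
$\conv(u,v)=\T(u\oplus v)$.

If $X\in\cL(\T)$, then every $u\in\T(X)$ has the antipode $X\circ-u$ in $\T(X)$.
Conversely, let $H$ be antipodal, let $u\in H$ have the antipode $u'$, and put
$X=u\oplus u'$. Then $H=\T(X)$, and $\underline{X}$ is the set of coordinates that
are constant on $H$. So $X$ does not depend on $u$, and $u'=X\circ-u$ shows
$X\in\cL(\T)$. Thus the antipodal subgraphs are the sets $\T(X)$ with
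$X\in\cL(\T)$.

For such an $X$, a vertex $w\in\T(X)$ is a gate of $v\in\T$ if and only if
$w\in[v,u]$ for all $u\in\T(X)$. Every coordinate in $X^0$ takes both signs on
$\T(X)$. So this condition says that $w$ agrees with $v$ on $X^0$, that is,
$w=X\circ v$. Hence $v$ has a gate in $\T(X)$ exactly if $X\circ v\in\T$.
\end{proof}

\begin{lem}\label{lem:reflect}
Let $X\in\cL(\T)$, and let $Y$ be a sign-vector with $X\circ Y\circ v\in\T$ for
all $v\in\T$. Then $X\circ-Y\in\cL(\T)$.
\end{lem}
\begin{proof}
For every $v\in\T$ we have $X\circ Y\circ v\in\T(X)$, and therefore
$(X\circ-Y)\circ-v=X\circ-(X\circ Y\circ v)\in\T$. This also shows
$\T(X\circ-Y)\neq\emptyset$.
\end{proof}

\begin{lem}\label{lem:restrict}
Let $\T'=\rho_{e^s}(\T)$ and $X_e=v_e=s$. Then $X\in\cL(\T)$ if and only if
$X\backslash e\in\cL(\T')$. Moreover, $(X,v)$ is a bad pair of $\T$ if and only
if $(X\backslash e,v\backslash e)$ is a bad pair of $\T'$.
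\end{lem}
\begin{proof}
The conditions on $X$ and $v$ involve only vertices with sign $s$ at $e$. Such a
vertex $u$ is in $\T$ exactly if $u\backslash e$ is in $\T'$.
\end{proof}

The following proof combines the arguments of~\cite[Theorem~4.9]{KM}
and~\cite[Proposition~2]{BCK}.

\begin{thm}\label{thm:COMtoAG}
If $\T$ is the set of topes of a COM $\cL$, then $\cL=\cL(\T)$ and $\T$ has no
bad pair. If $\cL$ is simple, then $\T$ is isometric. In particular,
$\GCOM\subseteq\AG$.
\end{thm}
\begin{proof}
By (FS) we have $\cL\subseteq\cL(\T)$. We show by induction on $|X^0|$ that each
$X\in\cL(\T)$ is in $\cL$. As $\T(X)\neq\emptyset$, there are covectors
$Y\geq X$ in $\cL$. Take one with $|Y^0|$ largest and suppose that $Y\neq X$. For
all $v\in\T$ we have $X\circ Y\circ v=Y\circ v\in\T$. So $Y'=X\circ-Y$ is in
$\cL(\T)$ by Lemma~\ref{lem:reflect}. Its zero set is $Y^0\subsetneq X^0$, hence
$Y'\in\cL$ by induction. Now eliminate an element of
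$S(Y,Y')=\underline{Y}\setminus\underline{X}$ between $Y$ and $Y'$. This gives a
covector above $X$ with more zeros than $Y$, a contradiction. Thus
$\cL=\cL(\T)$. Since $\cL$ is closed under composition, there is no bad pair.

Let $\cL$ be simple and suppose that $u,v\in\T$ violate~\eqref{eq:iso}. Then
$X=u\oplus v$ has $\T(X)=\{u,v\}$, so $X\in\cL(\T)=\cL$. Take distinct
$e,f\in X^0$ and $Y\in\cL$ with $Y_eY_f=-u_eu_f=-v_ev_f$. Then $X\circ Y\circ u$
is a third element of $\T(X)$, a contradiction. So $\T$ is isometric, and
$G(\T)\in\AG$ by Lemma~\ref{lem:dictionary}.
\end{proof}

With Proposition~\ref{prop:key} at hand, the converse is equally short.

\begin{thm}\label{thm:AGtoCOM}
If $\T$ has no bad pair, then $\cL(\T)$ is a COM. Consequently,
$\AG\subseteq\GCOM$.
\end{thm}
\begin{proof}
Put $\cL=\cL(\T)$. For $X,Y\in\cL$ and $v\in\T$ we have $Y\circ v\in\T$, and then
$X\circ Y\circ v\in\T$. So Lemma~\ref{lem:reflect} gives (FS).

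We prove (SE) by induction on $|\E|$, the case $\E=\emptyset$ being vacuous. Let
$X,Y\in\cL$ not be opposite, say $X_f\neq-Y_f$, and let $e\in S(X,Y)$. Replacing
$X,Y$ by the covectors $X\circ Y,Y\circ X$ changes neither their separator nor
their composition. So we may assume $X_f=Y_f=s\neq0$. By
Lemma~\ref{lem:restrict}, the set $\T'=\rho_{f^s}(\T)$ has no bad pair and
$X\backslash f,Y\backslash f\in\cL(\T')$. By induction we can eliminate $e$
between these two in $\cL(\T')$. Extend the result by the sign $s$ at $f$. By
Lemma~\ref{lem:restrict} this gives a member of $\cL$, and it is as required by
(SE).

By Proposition~\ref{prop:key}, it only remains to consider the case $-\cL=\cL$.
Then $-\T=\T$, which says that $\mathbf{0}\in\cL(\T)$. So (SE) holds for opposite
pairs too, with $Z=\mathbf{0}$. Hence $\cL$ is a COM.

Now let $G\in\AG$. Write $G\cong G(\T)$, where $\T$ is isometric and has no
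constant coordinate. By Lemma~\ref{lem:dictionary} and the above, $\cL(\T)$ is a
COM with tope set $\T$. As $G$ is connected, it has an edge $uv$ in each direction
$e$. The covectors $u,v,u\oplus v$ take all three values at $e$, and
$u_eu_f=-v_ev_f$ for all $f\neq e$. So $\cL(\T)$ is simple and $G\in\GCOM$.
\end{proof}

We can now read off~\cite[Theorem~6.1]{KM}.

\begin{cor}\label{cor:closed}
The class $\AG$ is closed under pc-minors.
\end{cor}
\begin{proof}
Let $\T$ have no bad pair. By Lemma~\ref{lem:dictionary} it suffices to show that
its restrictions and contractions have none. For restrictions this is
Lemma~\ref{lem:restrict}. For $\pi_e(\T)$, consider the system
$\{X\backslash e\mid X\in\cL(\T)\}$. It is a COM by Theorem~\ref{thm:AGtoCOM},
because leaving out a coordinate preserves (FS) and (SE). Its tope set is
$\pi_e(\T)$: if $X\backslash e$ has full support, then it equals
$(X\circ v)\backslash e$ for any $v\in\T$. By Theorem~\ref{thm:COMtoAG},
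$\pi_e(\T)$ has no bad pair.
\end{proof}

\section{The excluded pc-minors}\label{sec:minors}

In this section we define $\Q$, check that its members are not antipodally gated,
and show that every partial cube outside $\AG$ has one of them as a pc-minor
(Theorem~\ref{thm:minors}).

Let $z$ be a vertex of the $n$-dimensional hypercube $Q_n$. Removing $z$ and one
neighbor of $-z$ gives the graph $Q_n^{-*}$. Removing $z$, $-z$, and $m$ neighbors
of $-z$ gives the graph $Q_n^{--}(m)$. The family found in~\cite{KM} is
\[
 \Q=\{Q_n^{-*},\,Q_n^{--}(m)\mid n\geq4,\ 1\leq m\leq n\}.
\]

\begin{lem}[{cf.~\cite[Lemma~5.1]{KM}}]\label{lem:Q}
The members of $\Q$ are partial cubes that do not belong to $\AG$.
\end{lem}
\begin{proof}
Let $\T$ be the vertex set of a member of $\Q$, and suppose that $u,v\in\T$
violate~\eqref{eq:iso}. If $d(u,v)\geq3$, then $[u,v]\setminus\{u,v\}$ contains a
$6$-cycle, whereas the missing vertices induce a forest. If $d(u,v)=2$, then the
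two missing vertices of $[u,v]$ are at distance two, so both are neighbors of
$-z$. Hence $-z\in\{u,v\}$. But if $-z\in\T$, only one of its neighbors is
missing. So $\T$ is isometric.

Choose $e$ such that $(-z)^e$ is missing, and let $X\leq z$ have support $\{e\}$.
The missing vertices above $X$ are $z$ and $(-z)^e=X\circ-z$, so $X\in\cL(\T)$.
Since $z^e\in\T$ and $X\circ z^e=z$, the pair $(X,z^e)$ is bad. Now apply
Lemma~\ref{lem:dictionary}.
\end{proof}

In the next proof we use the subcube spanned by two closest missing vertices. This
device also appears, for LOPs, in the proof of~\cite[Corollary~7.4]{KM}.

\begin{thm}\label{thm:minors}
Every partial cube outside $\AG$ has a pc-minor in $\Q$, i.e.,
$\F(\Q)\subseteq\AG$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:dictionary}, the vertex set of such a partial cube has a bad
pair. Restrict and contract for as long as this property can be kept. We arrive at
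an isometric set $\T\subseteq\{+,-\}^\E$ that has a bad pair, while no
$\rho_{e^s}(\T)$ and no $\pi_e(\T)$ has one. Put $n=|\E|$. We show that
$G(\T)\in\Q$.

\begin{claim}\label{cl:support}
Every bad pair $(X,v)$ of $\T$ has $|\underline{X}|=1$.
\end{claim}
\begin{proof}
We have $X\neq\mathbf{0}$, since $\mathbf{0}\circ v=v\in\T$. Suppose that
$e,f\in\underline{X}$ are distinct, and consider any $u\in\T$ with
$u\backslash e\geq X\backslash e$. Then $u_f=X_f$. As no restriction has a bad
pair, Lemma~\ref{lem:restrict} gives $X\circ u\in\T$. This has two consequences.
First, $X\circ-u=X\circ-(X\circ u)\in\T$, which shows
$X\backslash e\in\cL(\pi_e(\T))$. Second,
$u\backslash e\neq(X\circ v)\backslash e$, as otherwise
$X\circ v=X\circ u\in\T$. This shows $(X\circ v)\backslash e\notin\pi_e(\T)$. So
$(X\backslash e,v\backslash e)$ is a bad pair of $\pi_e(\T)$, a contradiction.
\end{proof}

Fix a bad pair $(X,v)$, let $\underline{X}=\{e\}$, and let $z$ be the missing
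vertex $X\circ v$.

\begin{claim}\label{cl:neighbors}
All neighbors of $z$ are in $\T$.
\end{claim}
\begin{proof}
We have $z^e=v\in\T$. Let $f\neq e$. Then $u\backslash f\geq X\backslash f$ is
equivalent to $u\geq X$, so $X\backslash f\in\cL(\pi_f(\T))$. As $\pi_f(\T)$ has
no bad pair, it contains $(X\backslash f)\circ(v\backslash f)=z\backslash f$.
Since $z$ is missing, $z^f\in\T$.
\end{proof}

\begin{claim}\label{cl:far}
Every missing vertex other than $z$ is equal or adjacent to $-z$.
\end{claim}
\begin{proof}
Let $w\neq z$ be a missing vertex closest to $z$, and put $Y=w\oplus z$. Then
$\T(Y)=[w,z]\setminus\{w,z\}$. This set is non-empty, because $d(w,z)\geq2$ by
Claim~\ref{cl:neighbors}. Hence $Y\in\cL(\T)$. For any $f\in\underline{Y}$ we have
$z^f\in\T$ and $Y\circ z^f=z$, so $(Y,z^f)$ is a bad pair. By
Claim~\ref{cl:support} we get $|\underline{Y}|\leq1$, that is, $d(w,z)\geq n-1$.
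\end{proof}

Since $z$ is missing and $X\in\cL(\T)$, the vertex $X\circ-z=(-z)^e$ is missing
too. By Claim~\ref{cl:far}, $\T(X)$ is therefore an $(n-1)$-cube with exactly one
pair of opposite corners removed. Being a halfspace, it is non-empty and
connected, so $n\geq4$.

If $-z$ is missing, then Claim~\ref{cl:far} gives $G(\T)\cong Q_n^{--}(m)$ for
some $m\geq1$. Otherwise, let $f\neq e$. The vertex $((-z)^e)^f$ is in $\T$ by
Claim~\ref{cl:far}. By~\eqref{eq:iso} it has a common neighbor with $-z$ in $\T$,
and this can only be $(-z)^f$. So $(-z)^e$ is the only missing neighbor of $-z$,
and $G(\T)\cong Q_n^{-*}$.
\end{proof}

\section{Further characterizations}\label{sec:further}

The proof of Theorem~\ref{thm:main} is now complete. Since the correspondence in
Section~\ref{sec:together} does not require isometry, it also describes tope sets
of systems that need not be simple. Recall that an \emph{OM} is a COM containing
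$\mathbf{0}$, and that a \emph{LOP} is a COM containing every sign-vector that
lies above one of its covectors. As explained in~\cite[Section~7]{KM}, items (ii)
and (iii) below correspond to the theorems of da~Silva~\cite{daS} and
Lawrence~\cite{Law}.

\begin{cor}
A non-empty set $\T\subseteq\{+,-\}^\E$ is the set of topes of
\begin{itemize}
 \item[(i)] a COM if and only if it has no bad pair,
 \item[(ii)] an OM if and only if it has no bad pair and $-\T=\T$,
 \item[(iii)] a LOP if and only if no missing vertex lies above a member of
 $\cL(\T)$.
\end{itemize}
In each case the system is unique and equals $\cL(\T)$.
\end{cor}
\begin{proof}
Item (i) and uniqueness are Theorems~\ref{thm:COMtoAG} and~\ref{thm:AGtoCOM}. Item
(ii) follows because $\mathbf{0}\in\cL(\T)$ means $-\T=\T$. The condition in (iii)
is necessary by uniqueness. If it holds, then there is no bad pair and every
sign-vector above a member of $\cL(\T)$ is in $\cL(\T)$, so $\cL(\T)$ is a LOP.
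\end{proof}

\end{document}
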